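\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ql}{\mathbf{Q}_{\ell}}
\newcommand{\qlb}{\overline{\mathbf{Q}}_{\ell}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cpb}{\overline{\mathcal{P}}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\ib}{{I_{\bullet}}}
\newcommand{\ic}{\mathrm{IC}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}

\title{\bf A short proof of the decomposition theorem for the abelian coverings of compactified Jacobians}
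\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.~Chen decomposed the direct image of the constant sheaf for the finite abelian coverings of a versal family of compactified Jacobians, and factorized the summands attached to Levi subgroups. We give a short proof of this theorem, one character at a time. A Clifford algebra acts on the generic stalk along each support, and a count of degrees determines both the supports and the local systems. We use neither Ng\^o's support theorem nor a description of the monodromy group of a plane curve singularity. We also show, by an example in $\mathrm{GL}_4$, that the formula for the homology of the affine Springer fiber which Chen deduces by a passage to the limit fails in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be $\bc$, or an algebraic closure of a finite field of sufficiently large characteristic. Fix a regular semisimple $\gamma\in\mathfrak{gl}_d(k[\![\varepsilon]\!])$ such that $A=k[\![\varepsilon]\!][\gamma]$ is local. Then $A$ is a plane curve singularity, say with $r$ branches. It is the completed local ring at a point $c$ of an integral projective rational curve $C_\gamma$ which is smooth elsewhere. Let $g$ be the arithmetic genus of $C_\gamma$.

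The \emph{affine Springer fiber} $\xx_\gamma$ parametrizes the $\gamma$-stable lattices in $k(\!(\varepsilon)\!)^d$. The group $\Lambda^0=\{\lambda\in\bz^r\mid\sum\lambda_i=0\}$ acts freely on its central component $\xx^0_\gamma$. Laumon \cite{La} showed that the quotient is universally homeomorphic to the compactified Jacobian $\overline P_\gamma$ of $C_\gamma$. For $n$ invertible in $k$, the quotient $n\Lambda^0\backslash\xx_\gamma^0$ thus defines a $\Lambda^0/n$-covering $\overline P_n\to\overline P_\gamma$.

Let $\cc\to(\cb,0)$ be an algebraic versal deformation of $C_\gamma$, with relative compactified Jacobian $f:\cpb\to\cb$. Let $\cf$ be the local system of the $H^1$ of the smooth curves $\cc_b$. Ng\^o's support theorem (\cite{Ngo}, \cite[Theorem 2.4]{MY}) gives
\begin{equation}\label{ngo}
Rf_*\ql\cong\bigoplus_{i=0}^{2g}\ic_{\cb}(\wedge^i\cf)[-i].
\end{equation}
Chen \cite{Ch} extended this formula to the coverings. Over a connected \'etale neighborhood $(\cb_n,0)$ of $0$, the covering $\overline P_n$ extends to a $\Lambda^0/n$-covering $\cpb_n\to\cpb\times_\cb\cb_n$ which is trivial along the zero section. Let $f_n:\cpb_n\to\cb_n$ be the resulting family.

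A character $\chi:\Lambda^0/n\to\qlb^\times$ is a tuple $(\chi_1,\dots,\chi_r)$ of $n$-th roots of unity, up to a common factor. It defines a rank one local system $L_\chi$ on $\cpb\times_\cb\cb_n$. Let $S_\chi\subset\cb_n$ be the set of points $b$ such that $L_\chi$ is trivial on the Jacobian of $\cc_b$. The \emph{type} of $\chi$ is the partition of $\{1,\dots,r\}$ into the level sets of $i\mapsto\chi_i$.

For a partition $\ib=\{I_1,\dots,I_l\}$, let $h_\ib$ be the sum of the intersection numbers of the unordered pairs of branches that lie in different blocks. The partition defines a Levi subgroup, in which $\gamma=(\gamma_{I_1},\dots,\gamma_{I_l})$. We write $\cc_{I_j}\to\cb_{I_j}$ and $\cf_{I_j}$ for the analogues of $\cc\to\cb$ and $\cf$ attached to $\gamma_{I_j}$.

\begin{mainthm}[{Chen \cite[Theorem 1, i.e.\ Theorems 5.2 and 5.3]{Ch}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] The set $S_\chi$ is closed and contains $0$. Its connected component through $0$ depends only on the type $\ib$ of $\chi$. This component $S_\ib$ is irreducible of codimension $h_\ib$, and smooth at $0$.
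\item[(b)] Remove from $\cb_n$ the components of the $S_\chi$ that miss $0$, if there are any. Let $\cf_\ib$ be the local system, on a dense open subset of $S_\ib$, of the $H^1$ of the normalized curves. Then
\begin{align*}
Rf_{n,*}\ql\cong{}&\bigoplus_{i=0}^{2g}\ic_{\cb_n}(R^if^{\rm sm}_{n,*}\ql)[-i]\\
&\oplus\bigoplus_{\ib}\bigoplus_{i=0}^{2(g-h_\ib)}
\Big(\ic_{S_\ib}(\wedge^i\cf_\ib)(-h_\ib)[-i-2h_\ib]\Big)^{\oplus(n-1)\cdots(n-l+1)}.
\end{align*}
Here $f_n^{\rm sm}$ is the family of smooth fibers, and $\ib$ runs over the partitions of length $l$ with $2\le l\le n$. The first line is the $\Lambda^0/n$-invariant part.
\item[(c)] The stalks at $0$ of the other terms factorize:
\[
\ic_{S_\ib}(\wedge^i\cf_\ib)_0\cong\bigoplus_{i_1+\dots+i_l=i}\ \bigotimes_{j=1}^l\ic_{\cb_{I_j}}(\wedge^{i_j}\cf_{I_j})_0 .
\]
\end{enumerate}
\end{mainthm}

Theorem \ref{twisted} below gives the decomposition over an arbitrary $\cb_n$, with nothing removed. Each further component of an $S_\chi$ contributes one more sum of the same shape.

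The proof in \cite{Ch} constructs the coverings by autoduality. It locates their reducible fibers with A'Campo's real morsifications and an induction on the number of branches. It studies the normalizations of the resulting strata through the deformations of a partial normalization of $A$, and it then applies Ng\^o's theory of weak abelian fibrations.

We start directly from the decomposition theorem of \cite{BBD}. At a general point of a support of $Rf_*L_\chi$, the summands with that support make up the image of the costalk in the stalk. This image is automatically stable under cup product and under convolution with the homology of the Jacobian. The two operations generate a Clifford algebra, and the range of degrees allowed by duality has room for just one copy of its simple module. This gives the decomposition, including (\ref{ngo}), and shows that $S_\chi$ is locally irreducible. To identify $S_\chi$ it is then enough to write down one family of the right dimension inside it.

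Several ingredients are borrowed. The splitting by characters, the convolution action and the reduction to top degree are Ng\^o's \cite[\S7]{Ngo}, and the use of duality is the argument of Goresky and MacPherson explained there. Deducing freeness from a compatible action and coaction is the classical argument for Hopf modules. The closest recent work is that of de Cataldo, Kim and Schnell \cite{dCKS}, who prove freeness for the cohomology of a fiber in the language of Hopf algebras, and then pass to the summands by Hodge theory. Working with the image of the costalk makes that passage, and Ng\^o's weight argument, unnecessary. The use of partial normalizations follows \cite{La,Ch}.

Theorem \ref{main} determines the limit of the homology of the coverings.

\begin{maincor}\label{limit}
With coefficients in $\qlb$, we have
\[
\varprojlim_n H_i(n\Lambda^0\backslash\xx^0_\gamma)\cong\prod_\chi H_{i-2h_\ib}\big(\overline P_{\gamma_{I_1}}\times\dots\times\overline P_{\gamma_{I_l}}\big)(h_\ib).
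\]
Here $\chi$ runs over the characters of $\Lambda^0$ of finite order invertible in $k$, and $\ib$ is the type of $\chi$.
\end{maincor}

In \cite[Theorem 2, i.e.\ Theorem 5.11]{Ch}, a limit with integral coefficients is used to obtain a formula for $H_i(\xx^0_\gamma)$ itself. It consists of a main term, asserted to be $H_i(\xx_\gamma^0)^{\Lambda^0}$, and of terms indexed by the nontrivial partitions $\ib$, which vanish for $i<2h_\ib$. We do not prove that statement, because the following example contradicts it.

\begin{mainprop}\label{counter}
Let $k=\bc$ and $\gamma=\mathrm{diag}(0,\varepsilon^2,\varepsilon,\varepsilon+\varepsilon^2)$. Then $h_\ib\ge4$ for every nontrivial partition, but $\Lambda^0$ acts nontrivially on $H_6(\xx^0_\gamma,\mathbf Q)$.
\end{mainprop}

We make no claim about the reformulation of the purity hypothesis that \cite{Ch} derives from that formula.

\subsection*{Notations, conventions and standard facts}

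\paragraph{(1)} The complex $\ic_Z(\cf)$ is the intermediate extension to $Z$, normalized to be $\cf$ in degree $0$ on a dense open subset. Fibers are geometric fibers. The proofs use the coefficients $\qlb$. This suffices: two $\ql$-complexes that become isomorphic over $\qlb$ are isomorphic, since the isomorphisms form a Zariski open subset of a finite dimensional Hom space. Rank one local systems are always of finite order invertible in $k$. For Frobenius structures, see Remark \ref{frob}.

\paragraph{(2)} Let $C$ be an integral projective curve of arithmetic genus $g$ with planar singularities. Its normalization $\widetilde C$ has genus $g-\delta(C)$. Its compactified Jacobian $\overline P$ is integral of dimension $g$, and contains the Jacobian $P$ as a dense open subset; in families it is projective and flat \cite{AIK,AK}. Fix a smooth point $\infty$. For large $m$, the map $D\mapsto\mathcal I_D(m\infty)$ makes the Hilbert scheme $C^{[m]}$ a projective bundle over $\overline P$ \cite[Theorem 8.4]{AK}. For $m=1$ the same formula defines the Abel map $\Ab:C\to\overline P$.

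\paragraph{(3)} A flat projective family $\cc\to\cb$ of such curves over a smooth connected variety is called \emph{admissible} if $\cpb$ is smooth over $k$, and if $\codim Z\ge\delta(\cc_b)$ for every irreducible closed $Z\subset\cb$ and general $b\in Z$. A versal deformation is admissible near its base point (\cite{FGS,DH}; for positive characteristic see \cite{MY,MRV}). As in \cite{Ch}, our versal deformations are taken to be admissible.

\paragraph{(4)} A reduced singularity $A=k[\![x,y]\!]/(\varphi)$ has a miniversal deformation, whose base $D_A$ is formally smooth with tangent space $T_A=A/(\partial_x\varphi,\partial_y\varphi)$. The first order deformation $\varphi+t\psi$ has class $\psi$. For a versal deformation of $C_\gamma$, the map from $\widehat\cb=\spec\widehat{\mathcal O}_{\cb,0}$ to $D_A$ is formally smooth.

\paragraph{(5)} Let $Y\to T$ be proper and flat, with integral fibers and a section, and let $T$ be connected. A rank one local system on $Y$ that is trivial on the section and on one fiber is trivial. This follows from the homotopy exact sequence \cite[X.1.4]{SGA1}.

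\paragraph{(6)} We use nested Artin approximation once (\cite{Po}, \cite[Theorem 5.8]{Ro}). Suppose that a system of equations given by algebraic power series has a formal solution in variables $(s,x)$, some components of which depend only on $s$. Then it has an algebraic solution with the same property, agreeing with the formal one to any given order.

\section{Rank one local systems on the compactified Jacobians}

\subsection{The Abel map}

Let $C$ be as in (2), and let $\widetilde P$ be the Jacobian of $\widetilde C$. The next lemma is Deligne's symmetric power argument from geometric class field theory.

\begin{lem}\label{abel}
\leavevmode
\begin{enumerate}
\item[(i)] For $n$ invertible in $k$, the map $\Ab^*:H^1(P,\bz/n)\to H^1(C^\reg,\bz/n)$ is injective.
\item[(ii)] The map $H^1(\widetilde P)\to H^1(P)$ is injective, and each class in its image extends to $\overline P$.
\end{enumerate}
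\end{lem}

\begin{proof}
(i) Take a torsor in the kernel, and $m$ large. Its pull-back to $(C^\reg)^m$ is trivial on each axis through $(\infty,\dots,\infty)$, hence trivial by the K\"unneth formula. The symmetric group fixes this point, so it fixes every trivialization. The torsor is therefore trivial on $\mathrm{Sym}^mC^\reg$. This is a dense open subset of a projective bundle over the smooth variety $P$, so the torsor is trivial on $P$.

(ii) The composite $H^1(\widetilde P)\cong H^1(\widetilde C)\to H^1(C^\reg)$ is injective and factors through $H^1(P)$, which gives the first assertion. Let $\tilde\alpha\in H^1(\widetilde P)$. The map $H^1(C)\to H^1(\widetilde C)$ is surjective, so $\tilde\alpha$ lifts to some $\alpha\in H^1(C)$. The class $\sum\mathrm{pr}_i^*\alpha$ on $C^m$ descends to $\mathrm{Sym}^mC$. Its pull-back by the Hilbert--Chow map is a class $\bar\alpha\in H^1(C^{[m]})=H^1(\overline P)$. Restricting along $x\mapsto x+(m-1)\infty$, we see that $\bar\alpha$ and $\tilde\alpha$ have the same pull-back to $C^\reg$. By (i) for the powers of $\ell$, they have the same pull-back to $P$.
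\end{proof}

By (i), a rank one local system $L$ on $\overline P$ is trivial on $P$ if and only if $\Ab^*L$ is trivial on $C^\reg$, or equivalently on $\widetilde C$.

\subsection{The coverings of the spectral curve}

By proper base change, $\overline P_n\to\overline P_\gamma$ extends over an \'etale neighborhood $\cb_n$ of $0$. A twist by a torsor on $\cb_n$ makes the extension trivial along the zero section. It is then unique by (5), so it is the covering considered in \cite{Ch}.

Write $A=k[\![x,y]\!]/(\varphi)$. A partition $\ib$ gives a factorization $\varphi=\varphi_1\cdots\varphi_l$. Put $A_j=k[\![x,y]\!]/(\varphi_j)$. Then $A$ has colength $h_\ib$ in $\prod A_j$. Let $C_\ib\to C_\gamma$ be the corresponding partial normalization. It has points $c_1,\dots,c_l$ above $c$, with completed local rings $A_1,\dots,A_l$, and its arithmetic genus is $g-h_\ib$.

\begin{lem}\label{glue}
Let $\chi$ be of type $\ib$, and let $C'\to C_\gamma$ be a finite birational map of integral curves. Then $\Ab^*L_\chi$ is trivial on $C'$ if and only if $C'$ dominates $C_\ib$.
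\end{lem}

\begin{proof}
Let $\nu:\mathbf P^1\to C_\gamma$ be the normalization, $z$ a coordinate with pole at $\infty$, and $z_1,\dots,z_r$ the points above $c$. In Laumon's construction, $\xx^0_\gamma$ parametrizes the fractional ideals of degree $0$ that equal $\mathcal O$ away from $c$, and $\lambda\in\Lambda^0$ acts by $\prod(z-z_i)^{\lambda_i}$. The family
\[
t\longmapsto(z-t)^{-1}\mathcal I_{\nu(t)}(\infty)\subset\nu_*\mathcal O_{\mathbf P^1},\qquad t\in\mathbf A^1,
\]
lifts $\Ab\circ\nu$ to $\xx_\gamma^0$. Its values at $z_i$ and $z_{i'}$ differ by $(z-z_i)/(z-z_{i'})$. Hence $\Ab^*L_\chi$ is obtained from the constant sheaf on $\mathbf P^1$ by gluing the stalks at $z_i$ and $z_{i'}$ with the factor $(\chi_i/\chi_{i'})^{\pm1}$. It is trivial on $C'$ exactly when branches from different blocks are disjoint in $C'$. This means that the completion of $\mathcal O_{C'}$ above $c$ contains the idempotents of $\prod A_j$, and these generate $\prod A_j$ over $A$.
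\end{proof}

\section{The decomposition theorem for a rank one local system}

In this section $\cc\to\cb$ is any admissible family of arithmetic genus $g$, and $f^\circ:\cp\to\cb$ is its relative Jacobian. Let $L$ be a rank one local system on $\cpb$ that is trivial along the zero section. Put
\[
K=Rf_*L,\qquad S_L=\{b\in\cb\mid L\text{ is trivial on }\cp_b\}.
\]
For an irreducible closed $Z\subset\cb$, let $\cf_Z$ be the local system with stalks $H^1(\widetilde\cc_b)$ on a dense open subset of $Z$. In positive characteristic the normalizations form a family only after a radicial base change, which does not affect \'etale sheaves.

\begin{thm}\label{twisted}
The set $S_L$ is closed and geometrically unibranch, so its connected components $Z$ are irreducible. The codimension $h_Z$ of $Z$ equals $\delta(\cc_b)$ for general $b\in Z$, and
\[
K\cong\bigoplus_Z\ \bigoplus_{i=0}^{2(g-h_Z)}\ic_Z(\wedge^i\cf_Z)(-h_Z)[-i-2h_Z].
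\]
\end{thm}

Let $a:\cp\times_\cb\cpb\to\cpb$ be the action. Fact (5), applied to the first projection, gives
\begin{equation}\label{mult}
a^*L\cong L|_{\cp}\boxtimes L.
\end{equation}

\begin{lem}\label{top}
The set $S_L$ is closed, $K$ vanishes outside $S_L$, and $\mathcal H^{2g}(K)$ is the constant sheaf $\qlb(-g)$ on $S_L$.
\end{lem}

\begin{proof}
The map $(\mathrm{pr}_1,a)$ is an automorphism of $\cp_b\times\cpb_b$ over $\cp_b$. Pushing (\ref{mult}) forward to $\cp_b$, we find that $L|_{\cp_b}\otimes H^*(\cpb_b,L)$ is constant. Thus $K_b=0$ for $b\notin S_L$.

The complement of $\cp$ in $\cpb$ has fibers of dimension less than $g$, so $\mathcal H^{2g}(K)=R^{2g}f^\circ_!L$. The stalk $H_c^{2g}(\cp_b,L)(g)$ is a line spanned by the class of the origin if $b\in S_L$, and is zero otherwise. The class of the zero section is therefore a global section that generates $\mathcal H^{2g}(K)(g)$ and has support $S_L$. The support of a section is closed.
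\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
The complex $K$ is a summand of the direct image of the constant sheaf on a finite \'etale covering of the smooth variety $\cpb$. By \cite{BBD}, we have $K=\bigoplus K_Z$, where $Z$ runs over irreducible closed subsets of $\cb$ and $K_Z$ is a sum of shifted simple perverse sheaves with support $Z$. Fix $i:Z\hookrightarrow\cb$ with $K_Z\ne0$, and let $h$ be its codimension. Let $b$ be a general closed point of $Z$, and put
\[
N=H^*(K_Z)_b\subset H^*(\cpb_b,L),\qquad\tilde g=g-\delta(\cc_b).
\]
Then $N\neq0$, so $b\in S_L$.

\medskip\noindent\emph{Step 1: $N$ is the image of $H^*(i^!K)_b\to H^*(K)_b$.}
The map is an isomorphism on $K_Z$. A summand whose support does not contain $Z$ vanishes near $b$. For a simple perverse sheaf whose support strictly contains $Z$, the stalks of $i^!$ and $i^*$ at $b$ lie in degrees $>-\dim Z$ and $<-\dim Z$ respectively, so the map is zero on cohomology.

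\medskip\noindent\emph{Step 2: $N$ lies in degrees $[2h,2g]$.}
The upper bound holds because $\dim\cpb_b=g$. Since $\cpb$ is smooth and $b$ is general, Verdier duality shows that $H^m(i^!K)_b$ is dual to $H^{2g+2h-m}(\cpb_b,L^{-1})$, up to a twist. This vanishes for $m<2h$.

\medskip\noindent\emph{Step 3: two kinds of operators preserve $N$.}
Let $E\otimes K\to K$ be any morphism of complexes on $\cb$. As $E\otimes K_Z$ is supported on $Z$, its map to $K$ factors through $i_*i^!K$. By Step 1, the action of $H^*(E)_b$ on $H^*(K)_b$ preserves $N$. We apply this to cup product and to convolution,
\[
Rf_*\qlb\otimes K\to K,\qquad Rf^\circ_!L[2g](g)\otimes K\to K.
\]
The second map comes from (\ref{mult}) and the trace $Ra_!a^*L[2g](g)\to L$ of the smooth morphism $a$.

Since $L$ is trivial on $\cp_b$, the stalk of $Rf^\circ_!L[2g](g)$ at $b$ is the homology of $\cp_b$. By base change, $v\in H_1(\cp_b)$ acts, up to sign, by the operator $\iota_v$ of degree $-1$ obtained by contracting $v$ with
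\[
a^*:H^*(\cpb_b,L)\to H^*(\cp_b)\otimes H^*(\cpb_b,L).
\]
The $\iota_v$ anticommute, because $\cp_b$ is commutative. For $\alpha\in H^1(\cpb_b)$ we have $a^*\alpha=\alpha|_{\cp_b}\otimes1+1\otimes\alpha$. As $a^*$ respects cup products, this gives
\begin{equation}\label{cliff}
\iota_v(\alpha x)+\alpha\,\iota_v(x)=\langle v,\alpha|_{\cp_b}\rangle\,x .
\end{equation}

\medskip\noindent\emph{Step 4: the count of degrees.}
Let $\widetilde P_b$ be the Jacobian of $\widetilde\cc_b$. By Lemma \ref{abel}(ii), there are classes $\alpha_1,\dots,\alpha_{2\tilde g}\in H^1(\cpb_b)$ that restrict to a basis of $H^1(\widetilde P_b)\subset H^1(\cp_b)$. Choose dual classes $v_1,\dots,v_{2\tilde g}\in H_1(\cp_b)$, and let $V$ be their span. By (\ref{cliff}), the $\alpha_j$ and the $\iota_{v_j}$ make $N$ a module over the Clifford algebra of $V\oplus V^\vee$, which is the matrix algebra $\mathrm{End}(\wedge V)$. Hence
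\[
N=\wedge V\otimes N_0,\qquad N_0=\{x\in N\mid\alpha_jx=0\text{ for all }j\}.
\]
A nonzero element of $N_0$ of degree $m$ thus produces a nonzero element of $N$ of degree $m-2\tilde g$. Step 2 and admissibility give
\[
2h\le m-2\tilde g\le2g-2\tilde g=2\delta(\cc_b)\le2h .
\]
So $h=\delta(\cc_b)$ and $m=2g$. By Lemma \ref{top}, $N_0$ is the line $H^{2g}(\cpb_b,L)$.

\medskip\noindent\emph{Step 5: the supports.}
By Lemma \ref{top}, $\bigoplus_Z\mathcal H^{2g}(K_Z)$ is constant of rank one on $S_L$. The supports of its summands therefore partition $S_L$ into open and closed subsets. By Step 4, the support of $\mathcal H^{2g}(K_Z)$ is dense in $Z$, so it equals $Z$. Thus the $Z$ with $K_Z\ne0$ are exactly the connected components of $S_L$, and these are irreducible. The same holds after any connected \'etale base change of $\cb$, so $S_L$ is geometrically unibranch.

\medskip\noindent\emph{Step 6: the local systems.}
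Suppose that $v\in H_1(\cp_b)$ maps to zero in $H_1(\widetilde P_b)$. Then $\iota_v$ anticommutes with the $\alpha_j$, so it preserves the line $N_0$. Having degree $-1$, it kills $N_0$, and hence $N$. Convolution therefore induces isomorphisms
\[
\wedge^jH_1(\widetilde P_b)\otimes\qlb(-g)\xrightarrow{\ \sim\ }N^{2g-j}.
\]
Over a smooth dense open subset of $Z$, the local system $L|_\cp$ is trivial, as it is trivial on the fibers and on the zero section. Since convolution is a morphism of complexes, the displayed maps are the stalks of isomorphisms of local systems there. By Poincar\'e duality on $\widetilde P_b$, the source is $\wedge^{2\tilde g-j}H^1(\widetilde\cc_b)(-h)$. So $\mathcal H^{i+2h}(K_Z)\cong\wedge^i\cf_Z(-h)$ on a dense open subset of $Z$, and this determines $K_Z$.
\end{proof}

\section{The decomposition theorem for the finite abelian coverings}

We return to the versal deformation of $C_\gamma$, pulled back to $\cb_n$.

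\subsection{Determination of the supports}

Fix $\chi$ of type $\ib$, and put $h=h_\ib$. Since $C_\gamma$ is rational, Lemma \ref{abel}(i) shows that $0\in S_\chi$. Let $S$ be the connected component of $S_\chi$ through $0$, with its reduced structure. Its completion $\widehat S\subset\widehat\cb$ is integral, because $S$ is geometrically unibranch and excellent.

\begin{prop}\label{strata}
The variety $S$ has codimension $h$, is smooth at $0$, and depends only on $\ib$. Near $0$, the normalization $\cc'$ of $\cc\times_\cb S$ is flat over $S$, with fiber $C_\ib$ at $0$. The induced map $\widehat S\to\prod_jD_{A_j}$ is formally smooth.
\end{prop}

\begin{proof}
Extend $\infty$ to a section over $\widehat\cb$, and put $M=\Ab^*L_\chi$ on $\cc\times_\cb\widehat\cb$. By Lemma \ref{abel}(i), a point $b\in\widehat\cb$ lies in $\widehat S$ if and only if $M$ is trivial on $\cc_b^\reg$.

\medskip\noindent\emph{Step 1: $\codim S\ge h$.}
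We normalize a one-parameter family, as in \cite{Te}. Choose a local map $\spec k[\![t]\!]\to\widehat S$ whose generic point lies in the dense open subset where $\delta(\cc_b)=\codim S$. After a finite extension of $k(\!(t)\!)$, the normalization of the generic curve is smooth, and $M$ is trivial on it. Let $Y$ be the normalization of the total space. Since $Y$ is normal, $M$ is trivial on $Y$, and the special fiber $Y_0$ has no embedded points. So $Y_0$ is integral, and finite birational over $C_\gamma$. By Lemma \ref{glue} it dominates $C_\ib$. By flatness its arithmetic genus is $g-\codim S$, which is therefore at most $g-h$.

\medskip\noindent\emph{Step 2: a family of codimension $h$.}
We deform the factors $\varphi_j$ separately. The computation is the analogue of that of the conductor in \cite{DH}. Consider
\[
\mu:\textstyle\prod_jA_j\to A,\qquad(\psi_j)\mapsto\sum_j\psi_j\,\varphi/\varphi_j .
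\]
Its composite with $A\subset\prod A_j$ is multiplication by $\varphi/\varphi_j$ on $A_j$, which is injective of total colength $2h$. So $\mu$ is injective, and its image $\mathfrak c$ has colength $h$ in $A$. By the Leibniz rule, $\partial_x\varphi=\mu((\partial_x\varphi_j)_j)$, and likewise for $y$. Hence $W=\mathfrak c/(\partial_x\varphi,\partial_y\varphi)$ is a subspace of codimension $h$ in $T_A$, and $\mu^{-1}$ induces a surjection $W\to\bigoplus_jT_{A_j}$.

Choose tuples $(\psi_{j,m})_j$ of power series whose images under $\mu$ form a basis of $W$, and put
\[
\varphi_j(t)=\varphi_j+\textstyle\sum_mt_m\psi_{j,m},\qquad t=(t_m).
\]
The deformation $\prod_j\varphi_j(t)$ of $\varphi$ is induced by a map $\spec k[\![t]\!]\to D_A$ which identifies the tangent space with $W$. This map is a closed immersion of codimension $h$. Let $\Sigma\subset\widehat\cb$ be the inverse image of this subscheme. It is formally smooth of codimension $h$, and its construction involves only $\ib$. The $\varphi_j(t)$ define a map $\Sigma\to\prod D_{A_j}$ that is surjective on tangent spaces, hence formally smooth.

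\medskip\noindent\emph{Step 3: $\Sigma=\widehat S$.}
The completed local ring of $\cc_\Sigma$ at $c$ is $\mathcal O(\Sigma)[\![x,y]\!]/(\prod\varphi_j(t))$. Each ring $\mathcal O(\Sigma)[\![x,y]\!]/(\varphi_j(t))$ is regular, since either $A_j$ is regular or some $\psi_{j,m}$ is a unit. The product of these rings is therefore the normalization. It follows that the normalization of $\cc_\Sigma$ is flat over $\Sigma$, with closed fiber $C_\ib$.

By Lemma \ref{glue}, $M$ is trivial on this closed fiber. By proper base change, it is trivial on the whole normalization. The normalization is an isomorphism over the smooth locus of $\cc_\Sigma\to\Sigma$, so $M$ is trivial on $\cc_b^\reg$ for all $b\in\Sigma$. Thus $\Sigma\subset\widehat S$. As $\widehat S$ is integral of codimension at least $h$, we get $\Sigma=\widehat S$.

The proposition follows, because normalization commutes with completion, and the irreducible closed set $S$ is determined by $\widehat S$.
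\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Part (a) is contained in Theorem \ref{twisted} and Proposition \ref{strata}. For (b), apply Theorem \ref{twisted} to each term of $Rf_{n,*}\qlb=\bigoplus_\chi Rf_*L_\chi$. There are $(n-1)\cdots(n-l+1)$ characters of a given type of length $l$. The trivial character gives the invariant part. It is the only character with full support, so generically $R^if^{\rm sm}_{n,*}\qlb=\wedge^i\cf$.
\end{proof}

\begin{rem}
Step 3 also gives $\Sigma\subset S_{\chi'}$ for every character $\chi'$ that is constant on the blocks of $\ib$. So the germ of $S_\ib$ is the locus where all the $\Ab^*L_{\chi'}$ become trivial on the normalized curve. This is the condition defining the stratum in \cite{Ch}, where it is phrased by saying that the corresponding classes in $H^1(\cc_b)$ have weight $0$. The multiplicity $|(\mathbb V_\ib/n)^\circ|$ of \cite{Ch} is the number of characters of type $\ib$.
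\end{rem}

\subsection{Reduction to the Levi subgroups}

To prove (c), we split the local system $\cf_\ib$ itself near $0$. The tool is the variation map of \cite[XIII]{SGA7}. Let $T$ be the strict henselization of a smooth variety at a closed point. Let $\bar\eta$ be a geometric point over its generic point $\eta$, and put $\Gamma=\mathrm{Gal}(\bar\eta/\eta)$.

\begin{lem}\label{local}
Let $Y\to T$ be a flat projective curve with smooth generic fiber, such that each connected component of the closed fiber $Y_0$ is integral. Let $\Theta\subset Y_0$ be a finite set of closed points containing the singular ones. Then the $\Gamma$-module $F=H^1(Y_{\bar\eta})$ is determined, up to isomorphism, by $\dim F$ and by the henselizations of the $T$-scheme $Y$ at the points of $\Theta$.
\end{lem}

\begin{proof}
Let $\Psi$ be the restriction to $Y_0$ of the derived direct image of $\qlb$ under $Y_{\bar\eta}\to Y$. As usual, one forms it with finite coefficients and passes to the limit. The group $\Gamma$ acts on $\Psi$, and $F=H^1(Y_0,\Psi)$ by proper base change. The cone $\Phi$ of $\qlb\to\Psi$ is supported on $\Theta$, because smooth morphisms are locally acyclic. Consider
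\[
U=H^1_\Theta(Y_0,\Psi)\xrightarrow{\ u\ }F\xrightarrow{\ v\ }U'=H^1(Y_0,\Phi).
\]
The map $u$ is injective, because $H^0(Y_0)\to H^0(Y_0-\Theta)$ is surjective. The map $v$ is surjective, because $H^2(Y_0)\to H^2(Y_{\bar\eta})$ is injective: on each connected component, $H^2(Y_0)$ is spanned by the class of a relatively ample line bundle.

For $\sigma\in\Gamma$, the endomorphism $\sigma-1$ of $\Psi$ vanishes on $\qlb$, so it factors through a map $\Phi\to\Psi$. This map is unique, both globally and on the henselizations, since $\Psi$ has no cohomology in negative degrees. It induces $\mathrm{var}(\sigma):U'\to U$, and on $F$ we have
\[
\sigma=1+u\circ\mathrm{var}(\sigma)\circ v .
\]
The spaces $U,U'$ and the maps $w=vu$ and $\mathrm{var}(\sigma)$ depend only on the henselizations.

It remains to recover $(F,u,v)$ from $w$ and $\dim F$. Fix a complement $Q$ of $w(U)$ in $U'$, and lift it to $F$. Then $U\oplus Q$ embeds in $F$ and surjects onto $U'$, so it has a complement $R\subset\ker v$. In the decomposition $F=U\oplus Q\oplus R$, the map $u$ is the inclusion and $v=(w,\mathrm{id}_Q,0)$.
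\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $S=S_\ib$ and $\cc'$ be as in Proposition \ref{strata}. Replacing $S$ by its product with an affine space does not change the stalk to be computed. After doing so, we can lift $\widehat S\to\prod D_{A_j}$ to a formally smooth map $(\rho_j):\widehat S\to\prod\widehat\cb_{I_j}$. The completion of $\cc'$ at $c_j$ is then isomorphic over $\widehat S$ to that of $\rho_j^*\cc_{I_j}$ at its marked point.

Let $G_j(s,x,y)$ and $H_j(t,x,y)$ be local equations of $\cc'$ and $\cc_{I_j}$ at these points, given by algebraic power series. The isomorphisms amount to a formal solution of
\[
H_j\big(\rho_j(s),X_j(s,x,y),Y_j(s,x,y)\big)=E_j(s,x,y)\,G_j(s,x,y),
\]
in which $E_j$ is a unit and $(s,X_j,Y_j)$ is a coordinate system. By (6), there is an algebraic solution with the same constant and linear terms. So we may assume that $\rho=(\rho_j)$ is a smooth map from an \'etale neighborhood of $0\in S$ to $\prod\cb_{I_j}$, and that the isomorphisms hold between the henselizations.

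Over the henselization of $S$ at $0$, apply Lemma \ref{local} to $\cc'$ and to $\bigsqcup_j\rho_j^*\cc_{I_j}$. The generic fiber of $\cc'$ has arithmetic genus $g-h_\ib$. By Theorem \ref{twisted} this is also its geometric genus, so it is smooth and its $H^1$ is the stalk of $\cf_\ib$. The second curve has smooth generic fiber because $\rho$ is smooth. In both cases $\dim F=2\sum_j\delta(A_j)$. We obtain
\[
\cf_\ib\cong\textstyle\bigoplus_j\rho_j^*\cf_{I_j}
\]
at the generic point of the henselization. The stalk of an intermediate extension at $0$ depends only on this restriction. Now take $\wedge^i$, and use that intermediate extension commutes with smooth pull-back and with external products.
\end{proof}

\begin{rem}\label{frob}
Suppose that the families, the branches and the covering are defined over $\mathbf F_q$. The local systems in Theorem \ref{twisted} were identified by canonical maps, and the relative hard Lefschetz theorem \cite{BBD} splits $K$ into its perverse cohomology sheaves over $\mathbf F_q$. So (b) holds over $\mathbf F_q$.

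The constructions for (c) can also be made over $\mathbf F_q$. For the two curves used there, $Y_0$ has rational components. Hence $\ker v$ has weight $0$ and $\operatorname{coker}u$ has weight $2$, and so $\ker v\subset\operatorname{im}u$. Every linear map between the two spaces $F$ that commutes with $u$ and $v$ is then an isomorphism. These maps form an affine space under $\mathrm{Hom}(\operatorname{coker}u,\ker v)$, on which Frobenius has no eigenvalue $1$. One of them is therefore fixed by Frobenius, and (c) is Frobenius equivariant.
\end{rem}

\section{Consequences for the affine Springer fibers}

\subsection{The limit of the coverings}

\begin{proof}[Proof of Corollary \ref{limit}]
Take the stalk at $0$ in Theorem \ref{twisted}. By Theorem \ref{main}(c) and formula (\ref{ngo}) for the $\gamma_{I_j}$, we get
\[
H^*(\overline P_\gamma,L_\chi)\cong\Big(\bigotimes_jH^*(\overline P_{\gamma_{I_j}})\Big)(-h_\ib)[-2h_\ib].
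\]
The space $H^*(\overline P_n)$ is the sum of these over the $\chi$ with $\chi^n=1$. For $n\mid n'$, the pull-back to $\overline P_{n'}$ is the inclusion of a partial sum. Now dualize.
\end{proof}

The limit is not the homology of $\xx^0_\gamma$, even with integral coefficients, contrary to \cite[Proposition 5.5]{Ch}. For $\gamma=\mathrm{diag}(\varepsilon,-\varepsilon)$ over $\bc$, the space $\xx_\gamma^0$ is an infinite chain of projective lines. Its $H_2$ is the countable group $\bz[\bz]$, whereas $\varprojlim\bz[\bz/n]$ is uncountable.

\subsection{An example in $\mathrm{GL}_4$}

\begin{proof}[Proof of Proposition \ref{counter}]
The intersection numbers $d_{ij}=\mathrm{val}(\gamma_i-\gamma_j)$ are $d_{12}=d_{34}=2$, and $d_{ij}=1$ otherwise. A partition with two blocks has $h_\ib=4$ or $6$, and refining a partition increases $h_\ib$.

We use complex coefficients. Put $y_{ij}=y_i-y_j$, and
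\[
R=\bc[x_1^{\pm1},\dots,x_4^{\pm1},y_1,\dots,y_4],\qquad
\mathcal J=\bigcap_{i<j}(x_i-x_j,\,y_{ij})^{d_{ij}},\qquad
\Delta=\prod_{i<j}y_{ij}^{d_{ij}} .
\]
We grade $R$ by the degree in $y$, so that $\deg\Delta=8$. By \cite[Th\'eor\`eme 1.1]{Ch4}, $\xx_\gamma$ is paved by affine spaces. Its equivariant Borel--Moore homology for the diagonal torus is therefore free over $\bc[y]$, and reduces to $H_*(\xx_\gamma)$ modulo $(y)$. Localization to the fixed points identifies this module with $\Delta^{-1}\mathcal J$, the lattice acting by the monomials in $x$; see \cite{GKM} and \cite[Theorem 1.1]{Tu}.

The statement in \cite{Tu} concerns a narrower class of diagonal elements, so we recall the argument. A free module is the intersection of its localizations at the primes of height one. At $(y_{ij})$, one may replace $\xx_\gamma$ by the fixed locus of the kernel of that root. This locus is the product of $\bz^2$ and an affine Springer fiber for $\mathrm{GL}_2$, and it contributes $y_{ij}^{-d_{ij}}(x_i-x_j,y_{ij})^{d_{ij}}$ by \cite{Ki}. At the other primes, only the torus fixed points contribute. We conclude that
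\[
H_6(\xx_\gamma)=\mathcal J_5\big/\textstyle\sum_iy_i\mathcal J_4 .
\]

We now construct a linear form on this quotient. For $G\in R$, let $G^\flat(z)$ be the coefficient of $s^2$ in the power series obtained by the substitution
\[
(x_1,x_2,x_3,x_4)=\big(1+s(y_1-z),\ 1+s(y_2-z),\ 1,\ 1\big).
\]
It is a polynomial of degree at most $2$ in $z$ over $\bc[y]$. Let $\theta(G)\in\bc[y]$ be the determinant of the coefficients of $z^2,z,1$ in
\[
G^\flat(z),\qquad(z-y_1)(z-y_2),\qquad(z-y_3)(z-y_4).
\]
The map $\theta$ is $\bc[y]$-linear and raises degrees by $3$.

Let $G\in\mathcal J$. The substitution sends $x_1-x_2$ to $sy_{12}$ and $x_3-x_4$ to $0$, so $y_{12}^2y_{34}^2$ divides $G^\flat$. If $y_i=y_j$ with $i\le2<j$, then $z=y_i$ gives $x_i=x_j$. The three polynomials then have the common root $y_i$, and $\theta(G)$ vanishes. Hence $\Delta$ divides $\theta(G)$. Since $4+3<8$, we get $\theta(\mathcal J_4)=0$, so $\theta$ descends to $H_6(\xx_\gamma)$.

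Let $D$ be the determinant with rows $(1,y_i,y_i^2,x_i)$, $1\le i\le4$. It lies in every ideal $(x_i-x_j,y_{ij})$, so $G=y_{12}y_{34}D$ lies in $\mathcal J_5$. At $y=(0,1,2,3)$ we have $G=-2x_1+6x_2-6x_3+2x_4$, and so $((x_1-x_3)G)^\flat=4z^2-6z$. At this point
\[
\theta\big((x_1-x_3)G\big)=\det\begin{pmatrix}4&-6&0\\1&-1&0\\1&-5&6\end{pmatrix}=12\ne0 .
\]
Thus $(x_1-x_3)G$ is nonzero in $H_6(\xx_\gamma)$. The class of $G/x_4$ has total degree $0$ in $x$, so it lies in $H_6(\xx_\gamma^0)$. It is not fixed by $x_1/x_3\in\Lambda^0$.
\end{proof}

\begin{rem}
Even without its assertion about invariants, the formula of \cite[Theorem 2]{Ch} cannot hold compatibly with weights. In this example $H_6(\xx^0_\gamma)$ is pure of weight $-6$. The main term is a sum of subspaces of the summands of $H_6(\overline P_\gamma)$ given by (\ref{ngo}). A projective closed subset of $\xx_\gamma^0$ surjects onto $\overline P_\gamma$, so by \cite[8.2.5]{De} the part of weight $-6$ of $H_6(\overline P_\gamma)$ is a quotient of the coinvariants $H_6(\xx^0_\gamma)_{\Lambda^0}$. The formula would make $H_6(\xx^0_\gamma)$ finite dimensional and no larger than its coinvariants, which would force the action to be trivial.
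\end{rem}

\end{document}
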